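\documentclass[10pt,a4paper]{article}
\usepackage[a4paper,left=3cm,right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{alg}{Algorithm}
\newtheorem{exa}{Example}

\newcommand{\co}{\mathcal{O}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\gp}{\mathbb{P}}
\newcommand{\gz}{\mathbb{Z}}
\newcommand{\gq}{\mathbb{Q}}
\newcommand{\gf}{\mathbb{F}}
\newcommand{\gm}{\mathbb{G}_m}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\lcm}{lcm}

\title{\bf Deciding Whether a Divisor Is $\gq$-Cartier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that decides whether a Weil divisor on a normal
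variety is $\gq$-Cartier and, if it is, computes its Cartier index.
The dimension, the singularities and the characteristic are
arbitrary, and no bound for the index is part of the input. In
particular, being $\gq$-Gorenstein is decidable. For surfaces in
characteristic zero, the same method decides semiampleness of
effective divisors, finite generation of their section rings and,
when the cone of curves is polyhedral, the Mori dream property.
\end{abstract}

\section{Introduction}

A Weil divisor $D$ on a normal variety $X$ is $\gq$-Cartier if $mD$
is Cartier for some $m\geq 1$, and the least such $m$ is its Cartier
index. This condition is what allows one to pull $D$ back and to
intersect it with curves, and most of birational geometry assumes it
for the canonical divisor. It is therefore one of the first things
that one needs to check on a variety given by equations. It appears,
for instance, among the tests that Lazi\'c lists in his discussion of
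how to program the minimal model program \cite[Section 2]{laz}.

For a fixed $m$, it is easy to check whether $mD$ is Cartier. Trying
$m=1,2,\ldots$ gives a procedure which stops exactly when the answer
is affirmative. The Macaulay2 package of Schwede and Yang \cite{sy}
does this up to a bound supplied by the user. Yasuda's algorithm for
the minimal model program of threefolds \cite{yas2} finds the index
of the canonical divisor by such a search, the singularities being
log terminal by hypothesis. The difficulty is to know when to give
up. The size of the equations does not tell us: on cones over plane
cubics there are lines of arbitrarily large finite index, and lines
with no Cartier multiple.

Some cases can be settled by intersection numbers. In characteristic
zero, a numerically Cartier divisor on a variety with rational
singularities is $\gq$-Cartier \cite{bffu}. On a normal surface over
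$\overline{\gf}_p$ every divisor is $\gq$-Cartier. In general the
condition is not numerical. For a cone over a smooth curve it asks
whether a point of the Jacobian has finite order, and Risch \cite{ris}
decided this, in characteristic zero, by reduction modulo two primes.
Other positivity and Picard group questions are treated
algorithmically in \cite{yas1,kv}. We know of no earlier algorithm
for arbitrary normal varieties.

The main result of this paper (Theorem \ref{main}) is such an
algorithm. It works over the algebraic closure of any finitely
generated field. A resolution or an alteration $\pi:Y\to X$ carries
only one possible pull-back of $D$, and this is found by linear
algebra. It gives a line bundle $L$ on $Y$, and we decide whether $L$
has finite order on a fibre of $\pi$ by reducing to finite fields. In
characteristic zero the order on the reduced fibre over a point bounds
the index at that point, and finitely many points suffice. In
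characteristic $p$ there is no second prime to reduce by, we obtain no
bound for the $p$-part of the index, and closed points do not suffice
(Example \ref{ex2}). There we show that failure always has a finite
certificate, by combining a theorem of Cascini and Tanaka \cite{ct}
with an $\ell$-adic argument.

Section \ref{prel} fixes the conventions and recalls the results that
we use. Section \ref{tors} studies line bundles of finite order, and
Section \ref{algs} contains the algorithms and two examples. In
Section \ref{surf} we apply the method to semiample divisors on
surfaces. We make no claim about running times.

\section{Preliminaries and notation}\label{prel}

Throughout, $k$ is an algebraic closure of $\gq(t_1,\ldots,t_r)$ or of
$\gf_p(t_1,\ldots,t_r)$, with $r\geq 0$. Varieties are integral and
are given by equations on finitely many affine charts. If $s$ is a
point of a $k$-variety, not necessarily closed, an algebraic closure
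of its residue field is again a field of this type.

We use the standard constructions of computational algebra freely:
radicals, irreducible and connected components, images, tests for
smoothness, cohomology of coherent sheaves on projective schemes, and
degrees of line bundles on projective curves. The closed subvarieties
of a variety can be enumerated. The locus where a Weil divisor $D$ on
a normal variety is not Cartier is computable, since it is cut out by
the ideal $\co(D)\cdot\co(-D)$ \cite{sy}. To run several searches
\emph{in parallel} means to interleave their steps and to stop as soon
as one of them returns an answer.

Call a projective scheme $E$ over a field $K$ \emph{good} if it is
non-empty, geometrically reduced and geometrically connected. Then
$H^0(E,\co_E)=K$. A line bundle $L$ on $E$ is trivial if and only if
$L$ and $L^{-1}$ have sections with non-zero product. Hence triviality
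can be tested, and the order of $L$ in $\Pic E$ does not change under
extension of $K$. We shall often use the following remark.
\begin{itemize}
\item[$(*)$] If $E$ is good and $L$ has finite order, a non-zero
section of $L$ vanishes nowhere.
\end{itemize}
Indeed, some power of the section is a non-zero constant.

We need the following known results.

\begin{itemize}
\item[(A)] Let $Z$ be proper over a complete noetherian local ring,
and let $Z_0$ be its reduced closed fibre. Restriction is an
equivalence between the finite \'etale covers of $Z$ and those of
$Z_0$ \cite[18.1.2 and 18.3.4]{ega}.

\item[(B)] A line bundle on a projective scheme over a field is
numerically trivial if and only if a power of it lies in $\Pic^0$. In
particular, over a finite field it then has finite order. In a flat
projective family, numerical triviality on the geometric fibres is an
open condition. Over a dense open subset of an integral noetherian
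base, the relative Picard functor is representable
\cite[Sections 9.4 and 9.6]{kle}.

\item[(C)] (Negativity lemma.) Let $Y\to X'$ be a projective
birational morphism of normal quasi-projective varieties. An
exceptional $\gq$-Cartier divisor of degree zero on every contracted
curve is zero \cite[Lemma 3.39]{km}, \cite[2.3]{bir}.

\item[(D)] (Cascini--Tanaka.) Let $\pi:Y\to X$ be a projective
morphism of varieties in characteristic $p>0$. A line bundle on $Y$
that is semiample on $Y_s$ for every point $s\in X$, closed or not, is
$\pi$-semiample \cite[Theorem 1.1]{ct}.
\end{itemize}

\section{Line bundles of finite order}\label{tors}

The first lemma is well known. The characteristic exponent of a field
is its characteristic if this is positive, and $1$ otherwise.

\begin{lem}\label{rigid}
Let $A$ be a complete noetherian local ring whose residue field
$\kappa$ has characteristic exponent $p$. Let $Z$ be projective over
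$A$, with good reduced closed fibre $Z_0$. If $L\in\Pic Z$ has finite
order $m$, and $L|_{Z_0}$ has order $n$, then $m=np^a$ for some
$a\geq 0$.
\end{lem}

\begin{proof}
It suffices to prove that a line bundle $M$ is trivial if $M|_{Z_0}$
is trivial and $M^j$ is trivial for some $j$ prime to $p$. Choose
trivializations $\sigma$ of $M^j$ and $\tau$ of $M|_{Z_0}$. Then
$\sigma|_{Z_0}=c\,\tau^j$ with $c\in\kappa^*$. After multiplying
$\sigma$ by a unit of $A$, we may assume that $c=1$. The scheme of
$j$-th roots of $\sigma$ in $M$ is finite \'etale over $Z$, and $\tau$
is a section of it over $Z_0$. By (A), this section extends to $Z$,
and it trivializes $M$.
\end{proof}

For the rest of this section, $E$ is a good scheme over $k$ and $L$ is
a line bundle on $E$. Choose a finitely generated subring
$R\subset k$, a flat projective $R$-scheme $\ce$ and a line bundle
$\cl$ on $\ce$ which give $(E,L)$ after base change. Such a model can
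be computed: adjoin to the prime ring the coefficients of the data,
and invert the leading coefficients of Gr\"obner bases. The closed
points of $\Spec R$ have finite residue fields.

\begin{de}
A closed point $t\in\Spec R$ is \emph{admissible} if the fibre $\ce_t$
is good and $\cl_t=\cl|_{\ce_t}$ has finite order. We write $n(t)$ for
this order and $p(t)$ for the residue characteristic of $t$.
\end{de}

The admissible points, with their orders, can be enumerated by running
through the pairs $(t,n)$. Goodness of the fibres holds over a dense
open set. So, by (B), if $L$ is numerically trivial then all closed
points of a dense open subset of $\Spec R$ are admissible.

\begin{pro}\label{spec}
If $L$ has finite order $m$ and $t$ is admissible, then
$m=n(t)\,p(t)^a$ for some $a\geq 0$.
\end{pro}

\begin{proof}
This is clear if $R$ is a field. Otherwise, choose a discrete
valuation ring of the fraction field of $R$ that dominates $R_t$, and
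let $A$ be its completion. Put $Z=\ce\times_R A$. The two fibres of
$Z$ are good, and the orders of $\cl$ on them are $m$ and $n(t)$.

The $A$-module $H^0(Z,\cl^m)$ is free of rank one. By flatness, a
generator has non-zero restriction to the closed fibre. By $(*)$ it
has no zero on that fibre, and by properness it has no zero on $Z$.
Thus $\cl$ has order exactly $m$ on $Z$, and Lemma \ref{rigid}
applies.
\end{proof}

In characteristic zero, two admissible points of different residue
characteristics therefore determine the only possible order of $L$. In
characteristic $p$ we need a converse to Proposition \ref{spec}. The
next lemma is a function field version of statements that are familiar
over number fields (see \cite{pink}). Its proof uses Frobenius
eigenvalues in the manner of Serre \cite{ser2}.

\begin{lem}\label{kummer}
Let $R$ be a finitely generated normal domain over $\gf_p$, let $B$ be
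either $\gm$ or an abelian scheme over $R$, and let $P\in B(R)$. If
$P_t$ has $p$-power order for every closed point $t$, then $P$ has
finite order.
\end{lem}

\begin{proof}
If $B=\gm$, then $P_t=1$ for every $t$, and so $P=1$. Let $B$ be an
abelian scheme. We may assume that $\dim R>0$. Let $K$ be the fraction
field of $R$, and fix a prime $\ell\neq p$. Consider
\[
\Theta=\bigl\{(P_j)_{j\geq 0}\ :\ P_j\in B(\overline K),\ P_0=P,\
\ell P_{j+1}=P_j\bigr\}.
\]
This is a compact torsor under the Tate module $T_\ell B$. The \'etale
fundamental group of $\Spec R$ acts on it by affine transformations.
Let $H$ be the image of this action, a compact $\ell$-adic Lie group.

Multiplication by $\ell$ is invertible on the cyclic group generated
by $P_t$. Hence every Frobenius element at $t$ fixes a point of
$\Theta$. Frobenius elements are dense in $H$ by Chebotarev's theorem
\cite{ser1}, and $\Theta$ is compact, so every element of $H$ has a
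fixed point. In particular, $H$ contains no non-trivial translation.

Choose a Frobenius element $\varphi\in H$, at a point with residue
field $\gf_q$, and take a fixed point $e\in\Theta$ of $\varphi$ as
origin. Set $V=T_\ell B\otimes\gq_\ell$. The Lie algebra
$\mathfrak h$ of $H$ is then a subspace of $\End(V)\oplus V$, stable
under conjugation by $\varphi$. By Weil's theorem, the eigenvalues of
$\varphi$ on $V$ are algebraic numbers of absolute value $q^{1/2}$.
Its eigenvalues on $\End(V)$ are their quotients, which have absolute
value $1$. The two summands have no eigenvalue in common, and so
\[
\mathfrak h=(\mathfrak h\cap\End(V))\oplus(\mathfrak h\cap V).
\]
A small non-zero element of $\mathfrak h\cap V$ would exponentiate to
a non-trivial translation in $H$. Thus $\mathfrak h\subset\End(V)$,
and an open subgroup of $H$ fixes $e$.

It follows that there is a finite extension $K'$ of $K$ such that $P$
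is divisible in $B(K')$ by every power of $\ell$. This group is
finitely generated \cite{ln}, so $P$ has finite order.
\end{proof}

\begin{pro}\label{conv}
Assume that $k$ has characteristic $p>0$, and that $L$ is numerically
trivial and has infinite order. Then there are admissible points
$t_1,t_2$ such that the prime-to-$p$ parts of $n(t_1)$ and $n(t_2)$
are different.
\end{pro}

\begin{proof}
Suppose not. After replacing $L$ by a power, we may assume that $n(t)$
is a power of $p$ for every admissible $t$. By (B), we may also assume
that $L$ lies in the smooth connected group
$G=(\Pic^0_{E/k})_{\rm red}$.

By Chevalley's theorem, $G$ is an extension of an abelian variety by
the product of a torus and a unipotent group, and the unipotent group
is killed by a power of $p$. If the image of $L$ in the abelian
variety has finite order, then a power of $L$ lies in the torus, and
some character takes a value of infinite order on it. In either case,
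after taking one more power of $L$, we have a closed subgroup
$G'\subset G$ containing $L$ and a homomorphism $\psi:G'\to B$, where
$B$ is an abelian variety or $\gm$, such that $P=\psi(L)$ has infinite
order.

Enlarge $R$ inside $k$ so that it is normal, all its closed points lie
over admissible points, the Picard scheme of $\ce$ exists, and $G'$,
$B$, $\psi$ and $P$ extend over $R$. For each closed point $t$, the
order of $P_t$ divides that of $\cl_t$, which is a power of $p$. This
contradicts Lemma \ref{kummer}.
\end{proof}

\section{Computation of the Cartier index. Algorithms and
examples}\label{algs}

We first decide whether a line bundle has finite order. For smooth
curves in characteristic zero, this is Risch's method \cite{ris}.

\begin{alg}\label{alg1}
\ \\
\emph{Input:} A good scheme $E$ over $k$ and a line bundle $L$ on
$E$.\\
\emph{Output:} The order of $L$, possibly ``$\infty$''.

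\smallskip\noindent
Compute a model $(\ce,\cl)$ and run the following searches in
parallel.
\begin{enumerate}
\item For $m=1,2,\ldots$, test whether $L^m$ is trivial. Return the
first such $m$.
\item Enumerate the curves $C\subset E$. If $L\cdot C\neq 0$, return
``$\infty$''.
\item Enumerate the pairs $t_1,t_2$ of admissible points.
\begin{itemize}
\item[(a)] In characteristic zero, if $p(t_1)\neq p(t_2)$ and
$L^{\lcm(n(t_1),n(t_2))}$ is not trivial, return ``$\infty$''.
\item[(b)] In characteristic $p$, if $n(t_1)$ and $n(t_2)$ have
different prime-to-$p$ parts, return ``$\infty$''.
\end{itemize}
\end{enumerate}
\end{alg}

\begin{pro}\label{order}
Algorithm \ref{alg1} terminates and its output is correct.
\end{pro}

\begin{proof}
Suppose that $L$ has finite order $m$. Search 1 stops, and Search 2
does not. By Proposition \ref{spec}, $m=\lcm(n(t_1),n(t_2))$ whenever
$p(t_1)\neq p(t_2)$. In characteristic $p$, all the $n(t)$ have the
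same prime-to-$p$ part as $m$. So Search 3 does not stop either.

Suppose that $L$ has infinite order. If it is not numerically trivial,
Search 2 stops. If it is, Search 3 stops. In characteristic $p$ this
is Proposition \ref{conv}. In characteristic zero it holds because a
dense open subset of $\Spec R$ has closed points of infinitely many
residue characteristics.
\end{proof}

Now let $D$ be a Weil divisor on a normal variety $X$. The problem is
local, and the index is the least common multiple of the indices on
the charts, so we assume that $X$ is affine.

There is a smooth variety $Y$ with a projective, surjective,
generically finite morphism $\pi:Y\to X$ \cite{dj}. In characteristic
zero we can, and do, take $\pi$ birational \cite{hir}. Such a morphism
can be found by enumerating the subvarieties of $X\times\gp^N$, for
$N\geq 1$. Let $e$ be its degree.

We construct the only candidate for the pull-back of $D$, as Mumford
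did for surfaces \cite{mum} (see also \cite{bffu}). Let $U$ be the
smooth locus of $X$, and let $D_0$ be the closure in $Y$ of the
pull-back of $D|_U$. Let $F_1,\ldots,F_h$ be the prime divisors of $Y$
that map into $X\setminus U$. They are exceptional for the birational
part of the Stein factorization of $\pi$. By (C), no non-zero rational
combination of them has degree zero on all the curves contracted by
$\pi$. So, by enumerating these curves, we find $C_1,\ldots,C_h$ such
that the matrix $(F_i\cdot C_j)$ is invertible. Define
\begin{equation}\label{sharp}
D^\sharp=D_0+\sum_{i=1}^h a_iF_i,\qquad\text{where}\quad
D^\sharp\cdot C_j=0\quad(1\leq j\leq h).
\end{equation}
Let $b\geq 1$ be a common denominator of the rational numbers $a_i$,
and set $L=\co_Y(bD^\sharp)$.

\begin{lem}\label{pull}
\begin{itemize}
\item[(a)] If $D$ is $\gq$-Cartier, then $\pi^*D=D^\sharp$. In
particular, some positive power of $L$ is the pull-back of a line
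bundle on $X$.
\item[(b)] Let $x\in X$ be a closed point. If $L^n$ has a section with
no zero on $\pi^{-1}(x)$, then $ebnD$ is Cartier at $x$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The divisor $\pi^*D-D_0$ is supported on the $F_i$, and $\pi^*D$
has degree zero on each $C_j$. These conditions determine $D^\sharp$.

(b) As $\pi$ is proper, the section has no zero over some
neighbourhood $W$ of $x$. Thus $bnD^\sharp$ is the divisor of a
rational function $f$ on $\pi^{-1}(W)$. Since $\pi_*D^\sharp=eD$, the
divisor $ebnD|_W$ is the divisor of the norm of $f$.
\end{proof}

The next two propositions reduce the problem to the fibres of $\pi$.

\begin{pro}\label{zero}
Assume that $k$ has characteristic zero and that $D$ is
$\gq$-Cartier. Let $x\in X$ be a closed point, and let $E_x$ be the
reduced fibre of $\pi$ over $x$. Then $L|_{E_x}$ has finite order $n$,
and $bnD$ is Cartier at $x$.
\end{pro}

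\begin{proof}
The scheme $E_x$ is good, because $\pi$ is birational and $X$ is
normal. Let $A=\widehat\co_{X,x}$ and $Z=Y\times_X\Spec A$. By Lemma
\ref{pull}(a), $L$ has finite order on $Z$. By Lemma \ref{rigid}, this
order equals the order $n$ of $L|_{E_x}$. Hence the restriction map
\[
H^0(Y,L^n)\otimes_{\co(X)}A=H^0(Z,L^n)\longrightarrow H^0(E_x,L^n)
\]
is not zero; the equality is flat base change. So some section of
$L^n$ on $Y$ is non-zero on $E_x$. By $(*)$ it has no zero there.
Apply Lemma \ref{pull}(b) with $e=1$.
\end{proof}

\begin{pro}\label{charp}
Assume that $k$ has characteristic $p>0$. Then $D$ is $\gq$-Cartier if
and only if, for every point $s\in X$, the line bundle $L$ has finite
order on each connected component of the reduced geometric fibre of
$\pi$ over $s$.
\end{pro}

\begin{proof}
The condition is necessary by Lemma \ref{pull}(a). Assume that it
holds. A power of the Frobenius morphism of a geometric fibre factors
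through its reduced subscheme. So $L$ has finite order on the whole
geometric fibre, and hence it is semiample on $Y_s$. By (D), and
because $X$ is affine, some power $L^n$ is generated by its global
sections.

Let $x\in X$ be a closed point, and choose a closed point in each
connected component of $\pi^{-1}(x)$. As $k$ is infinite, some section
of $L^n$ is non-zero at all the chosen points. By $(*)$ it has no zero
on $\pi^{-1}(x)$. By Lemma \ref{pull}(b), $ebnD$ is Cartier at $x$.
\end{proof}

\begin{alg}\label{alg2}
\ \\
\emph{Input:} A normal affine variety $X$ over $k$ and a Weil divisor
$D$ on $X$.\\
\emph{Output:} The Cartier index of $D$, or ``no'' if $D$ is not
$\gq$-Cartier.
\begin{enumerate}
\item Compute $\pi:Y\to X$, the divisor $D^\sharp$ of (\ref{sharp}),
$b$ and $L$.
\item In characteristic zero, set $m:=1$ and repeat the following
steps.
\begin{itemize}
\item[(a)] If $mD$ is Cartier, return the least divisor $m'$ of $m$
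such that $m'D$ is Cartier.
\item[(b)] Pick a closed point $x$ at which $mD$ is not Cartier.
Compute the order $n$ of $L|_{E_x}$ with Algorithm \ref{alg1}.
\item[(c)] If $n=\infty$, or if $bnD$ is not Cartier at $x$, return
``no''. Otherwise set $m:=\lcm(m,bn)$.
\end{itemize}
\item In characteristic $p$, run the following searches in parallel.
\begin{itemize}
\item[(a)] For $m=1,2,\ldots$, test whether $mD$ is Cartier. Return
the first such $m$.
\item[(b)] Enumerate the points $s$ of $X$, that is, its closed
subvarieties. Apply Algorithm \ref{alg1} to $L$ on each connected
component of the reduced geometric fibre over $s$. If some order is
$\infty$, return ``no''.
\end{itemize}
\end{enumerate}
\end{alg}

\begin{teo}\label{main}
Let $k$ be the algebraic closure of a finitely generated field. There
is an algorithm which, given a normal variety $X$ over $k$ and a Weil
divisor $D$ on $X$, decides whether $D$ is $\gq$-Cartier and computes
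its Cartier index if it is.
\end{teo}

\begin{proof}
Apply Algorithm \ref{alg2} to each affine chart. An index is returned
only after it has been checked directly.

In characteristic zero, the answer ``no'' is correct by Proposition
\ref{zero}. Each pass through Step 2 that does not return an answer
makes the non-Cartier locus of $mD$ strictly smaller, since it removes
$x$ from it. This locus is closed, so there are finitely many passes.

In characteristic $p$, Proposition \ref{charp} says that Search 3(b)
stops exactly when $D$ is not $\gq$-Cartier. Search 3(a) stops in the
other case.
\end{proof}

\begin{cor}
One can decide whether a normal variety over $k$ is $\gq$-Gorenstein.
One can also decide whether a Weil divisor on a normal projective
variety over $k$ has finite order in the class group.
\end{cor}

\begin{proof}
For the first statement, apply Theorem \ref{main} to the divisor of a
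non-zero rational differential form of top degree. For the second, a
divisor $D$ of finite order is $\gq$-Cartier. If $D$ is $\gq$-Cartier
of index $m$, apply Algorithm \ref{alg1} to $\co_X(mD)$.
\end{proof}

\begin{exa}\label{ex1}
Let $E\subset\gp^2$ be a smooth cubic in Weierstrass form, with origin
$O$, and let $X\subset\mathbb A^3$ be the cone over it. Let $D$ be the
line over a point $P\in E$. The blow-up of the vertex has exceptional
curve $F\cong E$, with $F^2=-3$. Hence $D^\sharp=D_0+\frac13F$, $b=3$
and $L|_F\cong\co_E(3P-3O)$.

Take $k=\overline\gq$ and $P=(0,0)$. For $y^2+y=x^3-x^2$, the
reductions of $E$ modulo $2$ and modulo $3$ both have $5$ points. The
only possible order of $L|_F$ is $5$. This is its order, and $D$ has
index $15$. For $y^2+y=x^3-x$, the reductions have $5$ and $7$ points,
so the orders of $L|_F$ on them are $5$ and $7$. No integer is of both
forms $5\cdot 2^a$ and $7\cdot 3^{a'}$. By Proposition \ref{spec},
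$L|_F$ has infinite order, and $D$ is not $\gq$-Cartier.
\end{exa}

\begin{exa}\label{ex2}
Let $k=\overline\gf_p$, let $X_0$ be the cone over a Weierstrass cubic
$E$, and set $X=X_0\times E$. Let $D$ be the divisor of pairs $(v,t)$
such that $v$ lies on the line over $t$. Blow up the singular locus,
which is a copy of $E$. The fibre over its point $t$ is $E$, and $L$
restricts to $\co_E(3t-3O)$ on it. Thus $L$ has finite order on the
fibre over every closed point of $X$.

However, the order is $1$ for $t=O$, and it is $\ell$ when $t$ has
prime order $\ell\nmid 3p$. By Proposition \ref{spec}, $L$ has
infinite order on the fibre over the generic point of the singular
locus, and $D$ is not $\gq$-Cartier. So non-closed points cannot be
omitted in Step 3(b).
\end{exa}

\section{Semiample divisors on surfaces}\label{surf}

In this section $k$ has characteristic zero, $S$ is a smooth
projective surface over $k$, and $q=h^1(S,\co_S)$. Let $D$ be an
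effective divisor with Zariski decomposition $D=P+N$. Both parts are
supported on $D$, and they are computed by linear algebra from the
intersection matrix of its components. The divisor $D$ is semiample if
and only if $N=0$ and $P$ is semiample. By Zariski's theorem
\cite{zar}, the ring $R(S,D)=\bigoplus_{m\geq 0}H^0(S,mD)$ is finitely
generated if and only if $P^2=0$ or $P$ is semiample.

\begin{teo}\label{semi}
There is an algorithm which, given an effective divisor $D$ on $S$,
decides whether $D$ is semiample and whether $R(S,D)$ is finitely
generated.
\end{teo}

\begin{proof}
It is enough to decide whether a non-zero effective nef integral
divisor $P$ is semiample.

\smallskip
\emph{Case $P^2>0$.} Search for an integer $j\geq 1$ and an effective
divisor $Z$ such that $P$ has degree zero on every component of $Z$,
and $jP-Z$ and $jP-Z-K_S$ are ample. Ampleness is decidable
\cite{yas1}. Such a pair exists. Indeed, the curves orthogonal to $P$
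are finite in number and have negative definite intersection matrix.
So some effective divisor $Z_1$ supported on them has negative degree
on each of them. By Nakai's criterion, $j_1P-Z_1$ is ample for large
$j_1$, and a large multiple of $(j_1,Z_1)$ has the required
properties.

If $P$ is semiample, then $\co_Z(P)$ has finite order. Apply Algorithm
\ref{alg1} to $\co_S(P)$ on each connected component of $Z_{\rm red}$.
If some order is infinite, $P$ is not semiample. Otherwise, let
$m\geq j$ be a common multiple of the orders. We claim that $P$ is
semiample if and only if $|mP|$ has no base point on $Z$, which can be
tested.

The condition is sufficient, because $jP-Z$ is ample and so the stable
base locus of $P$ lies in $Z$. Conversely, let $P$ be semiample. Lemma
\ref{rigid}, applied with $A=k$ to each connected component of $Z$,
shows that $\co_Z(mP)$ is trivial. The divisor $mP-Z-K_S$ is ample, so
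$H^1(S,mP-Z)=0$ by Kodaira's theorem. Hence a trivializing section of
$\co_Z(mP)$ lifts to $S$.

\smallskip
\emph{Case $P^2=0$.} Let $P_1$ be the part of $P$ supported on one
connected component. Then $P_1$ has degree zero on all components of
$P$. Let $n$ be the order of $\co_S(P_1)$ on $(P_1)_{\rm red}$,
computed with Algorithm \ref{alg1}. We claim that $P$ is semiample if
and only if $n$ is finite and $|2(q+1)nP_1|$ is base point free.

If this system is base point free, it defines a fibration over a curve
for which $P$ is vertical. Since $P^2=0$, Zariski's lemma on fibres
shows that $P$ is a positive rational combination of fibres, and so it
is semiample.

Conversely, let $P$ be semiample, and let $f:S\to B$ be the fibration
with connected fibres that it defines. Then $P_1$ is a rational
multiple of a fibre $f^*(y)$. Thus $\co_S(P_1)$ has finite order on
$Z=S\times_B\Spec\widehat\co_{B,y}$, and this order is $n$ by Lemma
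\ref{rigid}. So, on $Z$, the divisor $nP_1$ is defined by a function
in $H^0(Z,\co_Z)=\widehat\co_{B,y}$. Therefore $nP_1=f^*(iy)$ for an
integer $i\geq 1$. The genus of $B$ is at most $q$, so $|2(q+1)iy|$ is
base point free.
\end{proof}

The theorem also covers big divisors, and any divisor known to have an
effective multiple, since such a multiple can be found by search. It
does not cover nef divisors of square zero with no known effective
multiple, and we leave that case open.

That case causes no trouble when the cone of curves $NE(S)$, spanned
by the classes of effective divisors, is polyhedral. To compute this
cone we use the stopping rule of Galindo and Monserrat
\cite[Algorithm 3]{gm}. Recall that a surface with $q=0$ is a Mori
dream surface if and only if $NE(S)$ is polyhedral and every nef
divisor is semiample \cite[Corollary 2.6]{ahl}.

\begin{cor}
There is an algorithm which, given a surface $S$ with $q=0$ whose cone
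$NE(S)$ is polyhedral, and divisors that span $\Pic(S)\otimes\gq$,
decides whether $S$ is a Mori dream surface.
\end{cor}

\begin{proof}
Fix an ample class $H$, and let $Q=\{x: x^2\geq 0,\ x\cdot H\geq 0\}$.
By the Hodge index theorem, $Q$ is a self-dual convex cone. Enumerate
the irreducible curves on $S$, let $W$ be the cone spanned by those
found so far, and stop when its dual cone $W^\vee$ is contained in
$Q$. This can be checked on generators of $W^\vee$. It happens at the
latest when $W=NE(S)$, since $W^\vee$ is then the nef cone.

When it happens, $Q\subset W$ by duality. Every irreducible curve not
yet found lies in $W^\vee\subset Q\subset W$. Hence $W=NE(S)$, and
$W^\vee$ is the nef cone. Each rational generator of $W^\vee$ lies in
$W$, so it has an effective multiple, because $q=0$. Apply Theorem
\ref{semi} to these finitely many divisors.
\end{proof}

\end{document}
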